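\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lab}{\mathsf{label}}
\newcommand{\enc}[1]{\langle #1\rangle}

\begin{document}
\title{The Complexity of Finding One-variable Patterns Common to a Set of Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Finding One-variable Patterns}
\institute{}
\maketitle

\begin{abstract}
Given strings of total length $N$, Angluin's pattern-finding problem asks for a one-variable pattern that generates all of them and is either descriptive (its language is minimal under inclusion) or as long as possible. The best known running times were $O(N^2\log N)$ and $O(N^4\log N)$, respectively. We find a descriptive pattern in $O(N(\log\log N)^2)$ time and a longest one in $O(N^2\log\log N)$ time. Under the Strong Exponential Time Hypothesis, we show that no $O(N^{2-\varepsilon})$-time algorithm finds a longest pattern, or approximates its length within a factor $o(N)$, even for two binary strings.
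\end{abstract}

\section{Introduction}

Let $\Sigma$ be an alphabet with at least two letters and let $x\notin\Sigma$ be a \emph{variable}. A \emph{one-variable pattern}, or just a \emph{pattern}, is a non-empty string $p$ over $\Sigma\cup\{x\}$. We write $p(y)$ for the result of replacing every $x$ in $p$ by $y$, and put $L(p)=\{p(y)\colon y\in\Sigma^+\}$. A \emph{sample} is a finite set $S\subseteq\Sigma^+$ with at least two elements, and $p$ \emph{covers} $S$ if $S\subseteq L(p)$. A covering pattern $p$ is \emph{descriptive} if no pattern $q$ satisfies $S\subseteq L(q)\subsetneq L(p)$.

Every longest covering pattern is descriptive, but the converse fails. For example, let $S=\{aaaa,\ aba\,aba\,aba\,aba\}$. The pattern $xxxx$ is a longest one covering $S$. The shorter pattern $axa$ is descriptive too, because the strings $aa$ and $baabaabaab$ that replace its variable have no common pattern other than $x$ (see Lemma~\ref{refine}).

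There are two reasons to ask how fast such patterns can be computed. The first comes from inductive inference. Angluin~\cite{Angluin} introduced pattern languages as a class that can be learned from positive examples by computing descriptive patterns for the examples seen so far. The cost of this computation is the update time of the learner; see~\cite{FMMS} for other classes of patterns. The second is that the one-variable case is the central tractable case of Angluin's paper, and yet its complexity has not been determined. Her algorithm from 1980 finds a longest covering pattern in $O(N^4\log N)$ time, where $N$ is the total length of the sample. In 1997, Erlebach, Rossmanith, Stadtherr, Steger, and Zeugmann~\cite{ERSSZ} obtained $O(N^2\log N)$ time for a descriptive pattern. Reischuk and Zeugmann~\cite{RZ} gave a learner with linear expected total time, under assumptions on the distribution of the examples. To our knowledge, no better worst-case bounds have been published, and no superlinear lower bound was known.

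Thus, we study the following problem.

\begin{problem}\label{main}
Given a sample $S$ of total length $N$, find
(a) a descriptive pattern for $S$;
(b) a longest pattern covering $S$.
\end{problem}

Letters are integers of size $N^{O(1)}$, and our algorithms are deterministic and run on a word RAM with words of $\Theta(\log N)$ bits. We solve (a) in $O(N(\log\log N)^2)$ time and (b) in $O(N^2\log\log N)$ time. We also prove that (b) needs $N^{2-o(1)}$ time unless the Strong Exponential Time Hypothesis (SETH) fails. This determines the exponent of (a) and, under SETH, that of (b). In particular, maximizing the length, which was the original way to obtain a descriptive pattern, is the harder task. We leave open whether (a) can be solved in exactly linear time, and we do not treat patterns with two or more variables (see~\cite{KoHua}).

We use several known ideas. Finding a descriptive pattern by successive refinements is the approach of~\cite{ERSSZ}. Our algorithm for (b) searches the states of Angluin's pattern automata~\cite{Angluin}, for many substitutions at once. Jumping between mismatches by longest common prefix queries is due to Landau and Vishkin~\cite{LV}, and we verify a guessed substitution length by such queries, as is done in pattern matching~\cite{KMN}. The layout of the gadgets in our lower bound is in the style of Backurs and Indyk~\cite{BI}. The main new ingredients are a monotonicity property that determines the substitution length (Lemma~\ref{rigid}) and a simulation of wildcards and optional symbols by a single variable (Lemmas~\ref{towers} and~\ref{force}).

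\section{Preliminaries}

For a string $w$, its length is $|w|$, its letters are $w[1],\ldots,w[|w|]$, and $w[i..j]=w[i]\cdots w[j]$. The set of integers from $i$ to $j$ is $[i..j]$; it is empty if $j<i$. Logarithms are binary. We assume $N\ge16$ and put $\lambda=\log\log N$.

After $O(N)$ preprocessing time we have the suffix arrays of the strings of $S$, and we can compute the length $\lcp(y,y')$ of the longest common prefix of any two suffixes $y,y'$ of these strings in $O(1)$ time~\cite{BF,KSB}.

A pattern $p$ covering $S$ contains $x$, since $|S|\ge2$. Hence, for each $w\in S$, there is exactly one string $x_w$ with $p(x_w)=w$. We call it the \emph{substitution} for $w$. The substitutions form a sample $S_p=\{x_w\colon w\in S\}$. The next lemma is known; we include its short proof.

\begin{lemma}[see \cite{Angluin,ERSSZ}]\label{refine}
A pattern $p$ covering $S$ is descriptive iff $x$ is the only pattern covering $S_p$. Every longest covering pattern is descriptive.
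\end{lemma}
\begin{proof}
If $\theta\ne x$ covers $S_p$, then $|\theta|\ge2$. So $p(\theta)$ covers $S$ and is longer than $p$, and $L(p(\theta))\subsetneq L(p)$.

Conversely, let $S\subseteq L(q)\subsetneq L(p)$. For strings $y,y'$ of equal length, let $\mu(y,y')$ be the pattern that has $x$ where they differ and their common letter elsewhere. Take distinct letters $a,b$ and write $q(a)=p(y)$, $q(b)=p(y')$. Then $|y|=|y'|$ and $q=\mu(q(a),q(b))=p(\theta)$, where $\theta=\mu(y,y')$. As $q\ne p$, we have $\theta\neq x$. As substitutions are unique, $\theta$ covers $S_p$. Both claims follow.\qed
\end{proof}

Let $s=|S|$, let $u$ be a shortest string of $S$, and let $v$ be a shortest string of $S\setminus\{u\}$. Put $n=|u|$ and $m=|v|$. Since $(s-1)m\le N$, we have $sm\le2N$. Define $g=m-n$ if $m>n$; otherwise let $g$ be the number of positions where $u$ and $v$ differ. Thus $1\le g\le m$.

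A number $r\in[1..n]$ is \emph{admissible} if it divides $g$ and all the numbers $|w|-n$ for $w\in S$. The admissible numbers can be listed in $O(sm)=O(N)$ time. When an admissible $r$ is fixed, we write $\delta_w=(|w|-n)/r$. For $k\in[0..r]$, we call a position $i\in[1..n]$ \emph{$k$-clear} if
\[
w[i+k\delta_w]=u[i]\quad\text{for all }w\in S.
\]
Informally, such a position may hold a letter of the pattern that is preceded by exactly $k$ occurrences of $x$.

\begin{lemma}\label{parse}
The number of occurrences of $x$ in a covering pattern is admissible. For admissible $r$ and $\ell\ge1$, the covering patterns with $r$ occurrences of $x$ and $|x_u|=\ell$ are exactly the strings obtained from $u$ by replacing with $x$ each of $r$ disjoint substrings of length $\ell$, whose starting positions $i_1<\cdots<i_r$ satisfy:
\begin{enumerate}
\item[(i)] for $k\in[0..r]$, all positions in $[i_k+\ell..i_{k+1}-1]$ are $k$-clear, where $i_0=1-\ell$ and $i_{r+1}=n+1$;
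\item[(ii)] for each $w\in S$, the substring of $w$ of length $\ell+\delta_w$ starting at $i_k+(k-1)\delta_w$ is the same for all $k\in[1..r]$.
\end{enumerate}
Such a pattern has length $n-r(\ell-1)$.
\end{lemma}
\begin{proof}
Let $p$ cover $S$ with $r$ occurrences of $x$. Then $r\le n$ and $|w|-n=r(|x_w|-|x_u|)$ for all $w\in S$. If $m=n$, then $g$ is $r$ times the number of positions where $x_u$ and $x_v$ differ. So $r$ is admissible and $|x_w|=|x_u|+\delta_w$. A symbol of $p$ that is preceded by $k$ variables, and whose image starts at position $i$ of $u$, has its image starting at position $i+k\delta_w$ of $w$. This gives (i) and (ii).

Conversely, the letters $w[i+k\delta_w]$ from (i) and the substrings from (ii) partition $w$. Hence the pattern generates $w$ with the substitution given by (ii).\qed
\end{proof}

Our running times involve two sums over divisors.

\begin{lemma}\label{divisors}
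If $1\le g\le m\le N$, then $\sum_{r\mid g}r=O(m\lambda)$ and $\sum_{r\mid g}r\log\frac{2m}{r}=O(m\lambda^2)$.
\end{lemma}
\begin{proof}
We use the classical bounds $H:=\sum_{c\mid g}1/c=O(\lambda)$ and $\sum_{\pi\le z}(\log\pi)/\pi=O(\log z)$, where $\pi$ ranges over primes~\cite[Theorems 323 and 425]{HW}. The first sum in the statement equals $gH$. Since $\log c$ is the sum of $\log\pi$ over the prime powers $\pi^e$ dividing $c$,
\[
\sum_{c\mid g}\frac{\log c}{c}\le\sum_{\pi^e\mid g}\frac{\log\pi}{\pi^e}\,H\le H\sum_{\pi\mid g}\frac{\log\pi}{\pi-1}.
\]
The primes $\pi\le\log N$ contribute $O(\lambda)$ to the last sum. At most $\log N$ other primes divide $g$, and each contributes $O(\lambda/\log N)$. So $\sum_{c\mid g}(\log c)/c=O(\lambda^2)$. Substituting $r=g/c$, the second sum in the statement becomes $gH\log\frac{2m}{g}+g\sum_{c\mid g}(\log c)/c$. It remains to note that $g\log\frac{2m}g\le2m$.\qed
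\end{proof}

In the \emph{Orthogonal Vectors} problem (OV) we are given two sets of $M$ vectors from $\{0,1\}^D$. We must decide whether some vector of the first set is \emph{orthogonal} to some vector of the second, that is, has no $1$ in a common coordinate with it. The \emph{OV hypothesis} states that, for every $\varepsilon>0$, OV cannot be solved in $O(M^{2-\varepsilon}D^{O(1)})$ time. It follows from SETH~\cite{Williams}.

\paragraph{General strategy.}
Call a sample \emph{trimmed} if its strings do not all begin with the same letter and do not all end with the same letter. In a trimmed sample, the start of each occurrence of the variable shows as a mismatch. So $r$ and $\ell$ determine the pattern, and it can be followed from one mismatch to the next. The point where this walk ends increases strictly with $\ell$, and therefore binary search finds the only possible $\ell$. The cost for one $r$ is nearly proportional to $r$, and Lemma~\ref{divisors} bounds the total. Section~\ref{SectTrimmed} gives the details and shows that Problem~\ref{main}(a) reduces to trimmed samples of geometrically decreasing sizes.

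Removing common prefixes and suffixes can destroy a longest pattern, as it does in the example of the introduction. This happens only when $x_u$ is a single letter. In Section~\ref{SectLetter} we solve this remaining case by dynamic programming, and then show that it encodes OV. Altogether we obtain the following.

\begin{theorem}\label{ThDescr}
A descriptive pattern can be found in $O(N(\log\log N)^2)$ time and $O(N)$ space.
\end{theorem}

\begin{theorem}\label{ThLongest}
A longest covering pattern can be found in $O(N^2\log\log N)$ time.
\end{theorem}

\begin{theorem}\label{ThLower}
Assume the OV hypothesis and let $\varepsilon>0$. No algorithm running in $O(N^{2-\varepsilon})$ time can distinguish the following two cases for binary strings $u,v$ of length $\Theta(N)$: some pattern of length $|u|$ covers $\{u,v\}$; every pattern covering $\{u,v\}$ has length at most $7$.
\end{theorem}

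\section{Trimmed Samples}\label{SectTrimmed}

We begin with a fixed number of occurrences of the variable.

\begin{lemma}\label{rigid}
Let $S$ be trimmed and $r$ admissible. At most one pattern with $r$ occurrences of $x$ covers $S$. In $O(sr\log\frac{2m}r)$ time we can decide whether it exists and, if so, compute its numbers $\ell,i_1,\ldots,i_r$.
\end{lemma}
\begin{proof}
For $k\in[1..r-1]$ and $i\ge1$, let $\nxt_k(i)$ be the least $j\ge i$ such that $j>n$ or $j$ is not $k$-clear. This is a non-decreasing function of $i$. It equals $i$ if $i>n$, and otherwise
\[
\nxt_k(i)=i+\min_{w\in S}\lcp\bigl(u[i..n],\,w[i+k\delta_w..|w|]\bigr),
\]
so it can be evaluated in $O(s)$ time. For every $\ell\ge1$, define
\[
j_1(\ell)=1,\qquad j_{k+1}(\ell)=\nxt_k(j_k(\ell)+\ell),\qquad f(\ell)=j_r(\ell)+\ell .
\]
The functions $\nxt_k$ depend on $r$ but not on $\ell$. By induction on $k$, each $j_k$ is non-decreasing in $\ell$. Hence $f$ is strictly increasing.

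Suppose that $p$ covers $S$ with $r$ occurrences of $x$, and let $\ell,i_1,\ldots,i_r$ be as in Lemma~\ref{parse}. Since $S$ is trimmed, $p$ begins and ends with $x$. Thus $i_1=1$, $i_r+\ell=n+1$, and $x_w[1]=w[1]$ for all $w\in S$. For $k\in[1..r-1]$ we have $w[i_{k+1}+k\delta_w]=x_w[1]=w[1]$. These letters are not all equal, so $i_{k+1}$ is not $k$-clear. Together with (i), this gives $i_{k+1}=\nxt_k(i_k+\ell)$. Therefore $i_k=j_k(\ell)$ for all $k\in[1..r]$, and $f(\ell)=n+1$. The last equation determines $\ell$, and hence $p$.

We solve $f(\ell)=n+1$ by binary search in $[1..\lfloor n/r\rfloor]$. This takes $O(\log\frac{2m}r)$ evaluations of $f$, each in $O(sr)$ time. If there is a solution, then the positions $i_k=j_k(\ell)$ start disjoint substrings of $u$ of length $\ell$ and satisfy (i) by construction. We test (ii) with $O(sr)$ further $\lcp$ queries.\qed
\end{proof}

\begin{lemma}\label{all}
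A longest pattern covering a trimmed sample can be found in $O(N\lambda^2)$ time and $O(N)$ space.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{rigid} to every admissible $r$, keep a result maximizing $n-r(\ell-1)$, and write out that pattern. By Lemma~\ref{divisors}, the time is $O(N+sm\lambda^2)=O(N\lambda^2)$.\qed
\end{proof}

Now let $S$ be arbitrary. Remove from its strings the longest common prefix $\alpha$ that leaves all of them non-empty. Then remove the longest common suffix $\beta$ that leaves all of them non-empty. We call the resulting sample $S'$ the \emph{core} of $S$. It is computed in $O(N)$ time. If $S'$ has no one-letter string, then neither removal was stopped by the non-emptiness requirement, so $S'$ is trimmed.

\begin{proof}[of Theorem~\ref{ThDescr}]
We recursively compute a covering pattern $p$ such that only $x$ covers $S_p$. By Lemma~\ref{refine}, such a $p$ is descriptive.

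Compute $\alpha$, $\beta$, and $S'$. If $S'$ contains a one-letter string, then only $x$ covers $S'$, and we return $\alpha x\beta$. Otherwise we find a longest pattern $q$ covering $S'$ by Lemma~\ref{all}. If $q=x$, we again return $\alpha x\beta$. If $q\ne x$, we compute recursively a pattern $\theta$ for $S'_q$ and return $p=\alpha\,q(\theta)\,\beta$. This is correct because $S_p=(S'_q)_\theta$.

In the last case $q$ begins and ends with $x$, so it has at least two occurrences of $x$. Hence the total length of $S'_q$ is at most half that of $S$. Before each call we rename the letters that occur to consecutive integers, so that the preprocessing in the call is linear in its own input. Renaming, building $S'_q$, and writing out $p$ take linear time. The call at depth $t$ thus uses $O(2^{-t}N\lambda^2)$ time and $O(2^{-t}N)$ space, and the bounds follow.\qed
\end{proof}

For longest patterns, passing to the core loses only one case.

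\begin{lemma}\label{core}
Let $p$ be a longest pattern covering $S$. If $|x_u|\ge2$, then $S'$ is trimmed and $p=\alpha q\beta$ for a pattern $q$ covering $S'$.
\end{lemma}
\begin{proof}
All substitutions have length at least $|x_u|\ge2$. If they all began with a letter $c$, then $p(cx)$ would be a longer covering pattern. The same holds for last letters, so $S_p$ is trimmed. Write $p=\alpha'q\beta'$, where $\alpha',\beta'\in\Sigma^*$ and $q$ begins and ends with $x$. The strings $q(x_w)$ form a trimmed sample. Hence $\alpha'=\alpha$, $\beta'=\beta$, and this sample is $S'$.\qed
\end{proof}

\section{One-letter Substitutions}\label{SectLetter}

In this section we consider the covering patterns with $|x_u|=1$. They have length $n$, the largest possible. All substitutions may now begin with the same letter, so the occurrences of $x$ need not start at mismatches.

\paragraph{The algorithm.}
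The position of the first $x$ is unknown, and each choice of it gives its own tuple of substitutions. We treat all these choices in one computation.

\begin{lemma}\label{dp}
For admissible $r$, in $O(rN)$ time we can find a covering pattern with $r$ occurrences of $x$ and $|x_u|=1$, or decide that there is none.
\end{lemma}
\begin{proof}
For $k\in[1..r]$ and $i\in[1..n]$, define
\[
\lab_k(i)=\bigl(w[i+(k-1)\delta_w..i+k\delta_w]\bigr)_{w\in S}.
\]
For $\ell=1$, condition (ii) of Lemma~\ref{parse} says that $\lab_1(i_1)=\cdots=\lab_r(i_r)$. Let $I_1$ be the set of $i\in[1..n]$ such that all positions in $[1..i-1]$ are $0$-clear. For $k<r$, let $I_{k+1}$ be the set of $i\in[1..n]$ for which there is $j\in I_k$ such that $j<i$, $\lab_k(j)=\lab_{k+1}(i)$, and all positions in $[j+1..i-1]$ are $k$-clear. By Lemma~\ref{parse}, the required pattern exists iff, for some $i\in I_r$, all positions in $[i+1..n]$ are $r$-clear. We recover the pattern by storing one such $j$ for each element of each $I_{k+1}$.

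It remains to compute $I_{k+1}$ from $I_k$ in $O(N)$ time. For each $w\in S$, a scan of its suffix array assigns names from $[1..|w|]$ to its substrings of length $\delta_w+1$, so that two names are equal iff the substrings are. The $2n$ labels of levels $k$ and $k+1$ become $s$-tuples of names. We radix sort them in time $O(\sum_{w\in S}(n+|w|))=O(N)$ and replace them by their ranks. We also mark the $k$-clear positions, in $O(sn)=O(N)$ time.

Now we scan $i=1,\ldots,n$. We maintain the last position before $i$ that is not $k$-clear and, for every rank, the largest $j<i$ in $I_k$ whose label $\lab_k(j)$ has this rank. If any $j$ witnesses $i\in I_{k+1}$, then so does the stored $j$ for the rank of $\lab_{k+1}(i)$. So each $i$ takes $O(1)$ time.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThLongest}]
We apply Lemma~\ref{dp} to every admissible $r$. By Lemma~\ref{divisors}, this takes $O(Nm\lambda)=O(N^2\lambda)$ time. Any pattern found has length $n$ and is a longest one. If none is found, then Lemma~\ref{core} applies, and we return $\alpha q\beta$, where $q$ is the longest pattern for $S'$ given by Lemma~\ref{all}.\qed
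\end{proof}

\paragraph{Shrinking sequences.}
The lower bound goes through an intermediate problem on finite sequences of positive integers, which we write as strings, with exponents denoting repetition. We say that $P$ \emph{shrinks to} $T$ if $T$ is obtained by decreasing some entries of $P$ by one and then deleting the zeros. Suppose that $T$ has only the entries $1$ and $2$. Then an entry $3$ of $P$ must match a $2$, an entry $2$ is a wildcard, and an entry $1$ either matches a $1$ or disappears.

Let $A_1,\ldots,A_M$ and $B_0,\ldots,B_{M-1}$ be an instance of OV in dimension $D\ge1$. Put $d=D+2$. Define vectors $z_0,\ldots,z_{M+1}$ and $y_0,\ldots,y_{18M+5}$ in $\{0,1\}^d$ by
\[
\begin{array}{lll}
z_0=(0^D,0,1),\quad & z_i=(A_i,0,0), & z_{M+1}=(0^D,1,0),\\[2pt]
y_{3t}=(0^D,1,0),\quad & y_{3t+1}=(B_{t\bmod M},1,1),\quad & y_{3t+2}=(0^D,0,1),
\end{array}
\]
for $i\in[1..M]$ and $t\in[0..6M+1]$. Then $z_0$ is orthogonal to $y_j$ iff $j\equiv0\pmod3$, and $z_{M+1}$ is orthogonal to $y_j$ iff $j\equiv2\pmod3$. For $i\in[1..M]$, the vector $z_i$ is orthogonal to all $y_{3t}$ and $y_{3t+2}$, and it is orthogonal to $y_{3t+1}$ iff $A_i$ is orthogonal to $B_{t\bmod M}$.

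Let $h=2d+2$. For $y,z\in\{0,1\}^d$, define the sequences
\begin{align*}
F(y)&=1^{2h}\;2^{d+1}\;1\;(2-y[1])\cdots(2-y[d]),\\
G(z)&=2^{2h}\;3^{d+1}\;2\;(2+z[1])\cdots(2+z[d]),\\
E&=\bigl((1\,2)^h\,2^h\bigr)^3 .
\end{align*}
The first two have length $3h$, and $E$ has length $9h$. Finally, let
\begin{align*}
T&=F(y_0)\,F(y_1)\cdots F(y_{18M+5}),\\
P&=E^{3M}\;G(z_0)\,E\,G(z_1)\,E\cdots E\,G(z_{M+1})\;E^{3M}.
\end{align*}
We call the displayed factor $F(y_j)$ of $T$ \emph{block} $j$.

\begin{lemma}\label{shrink}
$P$ shrinks to $T$ iff some $A_i$ is orthogonal to some $B_j$.
\end{lemma}
\begin{proof}
We first record three facts.
\begin{enumerate}
\item \emph{$G(z)$ shrinks to $F(y)$ iff $z$ and $y$ are orthogonal.} The sequences have equal lengths. Their entrywise difference is $1$ outside the last $d$ places, and it is $z[c]+y[c]$ in the $c$th of those places.
\item \emph{If $G(z)$ shrinks to an occurrence of a substring of $T$, then this occurrence is a block.} Since $G(z)$ has no entry $1$, nothing is deleted. Since $T$ has no entry $3$, the part $3^{d+1}$ becomes $2^{d+1}$. In $T$, the sequence $2^{d+1}$ occurs only right after the first $2h$ entries of a block.
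\item \emph{$E$ shrinks to any two and to any three consecutive blocks, and only to sequences of length between $6h$ and $9h$.} The bounds hold because $E$ has $3h$ entries $1$. Deleting them all leaves $2^{6h}$, whose entries can be decreased to match any two blocks. If none is deleted, they fall among the first $2h$ entries of three consecutive blocks, which are equal to $1$, and the entries $2$ match the rest.
\end{enumerate}

Suppose that $P$ shrinks to $T$. By Fact~2, each $G(z_k)$ becomes a block $j_k$, and by Fact~1, $z_k$ is orthogonal to $y_{j_k}$. Hence $j_0\equiv0$ and $j_{M+1}\equiv2\pmod3$. By Fact~3, $j_{k+1}-j_k\in\{3,4\}$. So $j_i=3t+1$ for some $i\in[1..M]$ and some $t$, and $A_i$ is orthogonal to $B_{t\bmod M}$.

Conversely, let $A_i$ be orthogonal to $B_j$. Choose $t\in[2M..3M]$ with $t+i\equiv j\pmod M$. For $k\in[0..M+1]$, let $j_k$ be $3(t+k)$ if $k<i$, $3(t+k)+1$ if $k=i$, and $3(t+k)+2$ if $k>i$. By Fact~1, $G(z_k)$ shrinks to block $j_k$. Two or three blocks lie strictly between blocks $j_k$ and $j_{k+1}$, and $E$ shrinks to them. There are $3t$ blocks before block $j_0$ and $15M-3t$ blocks after block $j_{M+1}$. Both numbers lie in $[6M..9M]$, so each is a sum of $3M$ terms from $\{2,3\}$. Hence the two copies of $E^{3M}$ shrink to these parts of $T$.\qed
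\end{proof}

We need three more properties of the construction. First, $P$ has no two adjacent entries $1$. Second, $P$ ends with $2$ and $T$ ends with $1$. Third, $\|P\|\ge\|T\|$, where $\|\cdot\|$ is the sum of the entries. Indeed, $P$ consists of $22M+5$ factors of the form $G(z)$ or $(1\,2)^h2^h$, each with sum at least $5h$, while $T$ consists of $18M+6$ blocks, each with sum at most $4h$.

\paragraph{From sequences to patterns.}
We encode a number $c$ by $c$ nested pairs of brackets, with $ab$ as the opening bracket and $abb$ as the closing one. Put
\[
\tau(c)=(ab)^c(abb)^c,\qquad \enc{c_1c_2\cdots c_k}=\tau(c_1)\tau(c_2)\cdots\tau(c_k)\,a,\qquad \omega=ababba .
\]

\begin{lemma}\label{towers}
$P$ shrinks to $T$ iff there is a pattern $q$ with $q(\omega)=\enc P$ and $q(a)=\enc T$.
\end{lemma}
\begin{proof}
Cutting an encoding before each letter $a$ splits it into \emph{pieces} $ab$ and $abb$, followed by a final piece $a$. The encoded positive integers are the lengths of the maximal runs of pieces $ab$, so $\enc\cdot$ is injective.

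An occurrence of $\omega$ in $\enc P$ consists of a piece $ab$, a piece $abb$, and the first letter of the next piece. So there is exactly one occurrence for each entry $c$ of $P$; it begins with the two middle pieces of $\tau(c)$. Two occurrences overlap only if one starts at the last letter of the other. This requires two adjacent entries $1$, so all occurrences are disjoint.

Consequently, the patterns $q$ with $q(\omega)=\enc P$ correspond to the sets of entries of $P$: the occurrences of $\omega$ belonging to the chosen entries are replaced by $x$. Substituting $a$ for $x$ deletes the two middle pieces of each chosen $\tau(c)$, which leaves $\tau(c-1)$. As $\tau(0)$ is empty, the strings $q(a)$ obtained in this way are exactly the encodings of the sequences to which $P$ shrinks.\qed
\end{proof}

In Problem~\ref{main} the substitutions are not given. We force them to be $a$ and $\omega$ by taking the sample $\{u,v\}$ with
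\[
u=a\,\enc T,\qquad v=\omega\,\enc P .
\]

\begin{lemma}\label{force}
If $P$ shrinks to $T$, then a pattern of length $|u|$ covers $\{u,v\}$. Otherwise every covering pattern has one occurrence of $x$ and length at most $7$.
\end{lemma}
\begin{proof}
If $P$ shrinks to $T$, take $q$ from Lemma~\ref{towers}. Then $xq$ covers $\{u,v\}$ with $x_u=a$, so it has length $|u|$.

Now let $p$ be any covering pattern, with $r$ occurrences of $x$. The string $u$ begins with $aa$ and $v$ with $ab$, so at most one letter precedes the first $x$ of $p$. Since $T$ ends with $1$ and $P$ with $2$, the string $u$ ends with $ababba$ and $v$ with $bbabba$. So at most five letters follow the last $x$. Thus $|p|\le7$ if $r=1$. It remains to show that $r\ge2$ implies that $P$ shrinks to $T$.

Let $K=1+\|P\|-\|T\|\ge1$. The string $\tau(c)$ has $2c$ letters $a$ and $3c$ letters $b$, and $\omega=\tau(1)a$. So $v$ has $2K$ more letters $a$ and $3K$ more letters $b$ than $u$. Both differences are multiples of $r$. Hence $r$ divides $K$, and
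\begin{equation}\label{len}
|x_v|=|x_u|+5K/r\ge|x_u|+5\ge6 .
\end{equation}
The substring $aa$ occurs in $v$ only once, as $v[6..7]$. Since $v$ contains $r\ge2$ disjoint copies of $x_v$, the first copy cannot contain both positions $6$ and $7$. But this copy starts at position $1$ or $2$ and has length at least $6$. So it is $v[1..6]=\omega$, and $p=xq$ for some pattern $q$. By~\eqref{len}, $|x_u|=1$, and thus $x_u=u[1]=a$. Therefore $q(\omega)=\enc P$ and $q(a)=\enc T$, and Lemma~\ref{towers} applies.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThLower}]
The strings $u$ and $v$ both have length $\Theta(MD)$ and are built in $O(MD)$ time. By Lemmas~\ref{shrink} and~\ref{force}, the first case of the theorem holds if there is an orthogonal pair, and the second case holds otherwise. We may assume $\varepsilon<1$. An $O(N^{2-\varepsilon})$-time algorithm would then solve OV in $O(M^{2-\varepsilon}D^2)$ time.\qed
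\end{proof}

The gap between $7$ and $\Theta(N)$ rules out approximation within a factor $o(N)$ in the same time. The reduction also applies to learning with negative examples.

\begin{corollary}
Assume the OV hypothesis and let $\varepsilon>0$. No $O(N^{2-\varepsilon})$-time algorithm decides, for binary strings $u,v$ of total length $N$, whether some pattern generates $u$ and $v$ but not the fixed string $aababba$.
\end{corollary}
\begin{proof}
Use $u$ and $v$ as above. A pattern of length $|u|>7$ does not generate $aababba$. A covering pattern with one occurrence of $x$ has the form $\alpha x\beta$, where $\alpha$ is a prefix of $a$ and $\beta$ is a suffix of $babba$, so it does generate $aababba$. The claim follows from Lemmas~\ref{shrink} and~\ref{force}.\qed
\end{proof}

\end{document}
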